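\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\Imag}{Im}
\newenvironment{proof}{\par\emph{Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Proving Moser's Hyperbolicity Test\\ By Adding Signed Areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

This paper gives a short proof of the theorem of Moser~\cite{Moser} that turns an
approximate solution of Thurston's gluing equations into a proof that a 3-manifold is
hyperbolic.

Let $N$ be the interior of a compact, connected, oriented 3-manifold $\Nb$ bounded by tori
$T_1,\dots,T_k$, and fix an ideal triangulation of $N$ with $n$ tetrahedra. Let $m_i,l_i$ be
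a basis of $H_1(T_i)$. The manifold $M$ is obtained by Dehn filling $T_i$ along
$p_im_i+q_il_i$, with $p_i,q_i$ coprime, for $1\le i\le k-h$. The other $h$ cusps stay
unfilled, where $0\le h\le k$. The shapes of the tetrahedra range over
\[
H=\{z\in\C^n:\Imag z_j>0\text{ for all }j\}.
\]
There is a consistency equation for each edge, and a completeness or filling equation for
each cusp. Each has the form $f_i(z)=0$, with
\begin{equation}\label{form}
f_i(z)=\sum_{j=1}^n\bigl(t'_{ij}\log z_j+t''_{ij}\log(1-z_j)\bigr)-t'''_i\pi\ii ,
\end{equation}
integer coefficients and principal logarithms. We use the Euclidean norm for vectors and the
operator norm for matrices.

\begin{theorem}\label{main}
Take the $k$ cusp equations and any maximal linearly independent set of consistency
equations. These are $n$ equations in all, and $f=(f_1,\dots,f_n):H\to\C^n$ has the following
properties.
\begin{enumerate}
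\item[(a)] If $f$ has a zero in $H$, then $M$ is complete hyperbolic.
\item[(b)] The derivative $f'(a)$ is invertible at every $a\in H$.
\item[(c)] Given $a\in H$, put $b=f(a)$, $\tilde a=a-f'(a)^{-1}b$ and $r=|\tilde a-a|$, and
let $B$ be the closed ball of radius $r$ about $\tilde a$. Let $L>0$ be either of the two
constants below. If
\begin{equation}\label{test}
|b|\le\frac{1}{2L\,|f'(a)^{-1}|^2},
\end{equation}
then $B\subset H$ and $f$ has exactly one zero in $B$, so $M$ is complete hyperbolic.
\end{enumerate}
The first constant is Moser's. It applies when $r<\Imag\tilde a_j$, $2r<|a_j|$ and
$2r<|1-a_j|$ for all $j$, and it is
\[
L_1=\Biggl(\sum_{i,j}\Bigl(\frac{|t'_{ij}|}{(|a_j|-2r)^2}
+\frac{|t''_{ij}|}{(|1-a_j|-2r)^2}\Bigr)^2\Biggr)^{1/2}.
\]
The second applies to every $a\in H$. It is $L_2=2K/y^2$, where
\[
y=\min_j\Imag a_j,\qquad K=\max_j\Bigl(\sum_i(|t'_{ij}|+|t''_{ij}|)^2\Bigr)^{1/2}.
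\]
\end{theorem}

With $L=L_1$ this is the main theorem of~\cite{Moser}, including the explicit constant and
the three preliminary tests that appear in its proof. Moser also allows the length
(Frobenius) norm in~\eqref{test}. That version follows, because the length norm is at least
the operator norm. The constant $L_2$ is a small addition that needs no preliminary tests.

Beyond Thurston's gluing criterion, the proof in~\cite{Moser} rests on three theorems.
Neumann's computation of the homology of a chain complex built from the
triangulation~\cite{Neu} is used to reduce the system to $n$ equations, Choi's
theorem~\cite{Choi} is quoted for~(b), and Kantorovich's theorem is quoted for~(c). Hoffman,
Ichihara, Kashiwagi, Masai, Oishi and Takayasu~\cite{HIKMOT} replace the last of these by
Krawczyk's interval test, and quote the rank theorem needed for the reduction. The theorems
of Neumann and Choi belong to the symplectic theory of Neumann and Zagier~\cite{NZ}, which
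has other treatments in~\cite{FG,DV,MP}. Choi's theorem is generalized in~\cite{CLT,BFGKR}.

We keep Thurston's criterion, which says what the equations mean, and use none of the other
three theorems. A vector in the kernel of $f'(a)$ determines a plane triangle for each
triangle of $\partial\Nb$ and a plane polygon for each vertex. By Stokes' theorem their
signed areas add up to zero. The polygons at the two ends of an edge cancel, and no triangle
has negative area. So all the triangles have area zero, which forces the vector to be zero.
This proves~(b), and it also supplies the harder half of the count of equations. Part~(c)
then comes from one estimate on the Newton map.

The closest earlier argument known to us is that of Bergeron, Falbel, Guilloux, Koseleff and
Rouillier~\cite{BFGKR}, who extend Choi's theorem to $\mathrm{PGL}(3,\C)$. They show that a
Hermitian form is definite on each tetrahedron and vanishes on the kernel. Our sum of
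triangle areas is the corresponding form for $\mathrm{PGL}(2,\C)$, so this strategy and the
positivity are not new. They obtain the vanishing from a symplectic isomorphism with the
cohomology of the boundary, proved in~\cite{BFG} as an analogue of Neumann's theorem. The
contribution here is the direct proof of the vanishing, which needs no symplectic relations,
exact sequence or prior knowledge of ranks.

Section~\ref{eqs}, ``Setting Up the Equations'', proves (a) and (b). Section~\ref{sol},
``How to Detect a Solution'', proves (c). Section~\ref{ex}, ``An Example'', carries out the
test by hand.

\section{Setting Up the Equations}\label{eqs}

Truncating the tetrahedra divides $\partial\Nb$ into $4n$ triangles, whose vertices are the
ends of the edges of $N$. We view these triangles from the cusps. Each corner $c$ has a
modulus $z_c$, namely that of the tetrahedron edge ending there. In each of the four
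triangles of the $j$th tetrahedron the moduli are, counterclockwise,
\[
z_j,\qquad \frac1{1-z_j},\qquad 1-\frac1{z_j}.
\]
For $z\in H$ their logarithms add up to $\pi\ii$.

\subsection{Consistency Equations}

A triangulated torus has twice as many triangles as vertices. So $\partial\Nb$ has $2n$
vertices and $N$ has $n$ edges. The consistency equation of an edge $e$ is $g_e(z)=0$, where
\[
g_e(z)=\sum_{c\text{ at }w}\log z_c-2\pi\ii
\]
and $w$ is either end of $e$. We need only the easy bound on the number of independent
equations. Its proof is standard; compare~\cite[Section~3]{FG}, which follows~\cite{Choi}.

\begin{lemma}\label{count}
The functions $g_e$ span a space of dimension $d\le n-k$.
\end{lemma}

\begin{proof}
Add the functions $g_e$ over the vertices of $T_i$. Each triangle contributes $\pi\ii$ and
each vertex $-2\pi\ii$, so the sum is identically zero. These $k$ relations are independent.
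Indeed, in their combination with weights $\lambda_i$, an edge from $T_i$ to $T_{i'}$ has
coefficient $\lambda_i+\lambda_{i'}$, also when $i=i'$. If this is zero for the three edges
of a face, then $\lambda$ is zero at the three ideal vertices of that face. Every cusp is an
ideal vertex of some face.
\end{proof}

\subsection{Cusp Equations}

Represent $m_i$ and $l_i$ by oriented simple closed curves that miss the vertices and cross
triangles in arcs, each arc cutting off one corner. For such a curve $\gamma$ put
\[
u_\gamma(z)=\sum\pm\log z_c .
\]
The sum is over the corners cut off, with $+$ for those on the left and $-$ for those on the
right. (The expression in~\cite{Moser} for a simplicial loop is this sum for the loop pushed
slightly to its right.) Set $(p_i,q_i)=(1,0)$ at the unfilled cusps. The cusp equations are
$f_i(z)=0$ for $1\le i\le k$, where
\[
f_i=p_iu_{m_i}+q_iu_{l_i}-
\begin{cases}2\pi\ii&\text{if $T_i$ is filled,}\\ 0&\text{otherwise.}\end{cases}
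\]
Like Moser, we start from the following criterion; see~\cite[Chapters~3 and~4]{Thur},
\cite{NZ} and~\cite[Section~E.6]{BP}.

\begin{theorem}[Thurston]\label{thurston}
If $z\in H$ satisfies all $n$ consistency equations and the $k$ cusp equations, then the
ideal tetrahedra with shapes $z_j$ glue to a hyperbolic structure on $N$ whose metric
completion is a complete hyperbolic manifold homeomorphic to $M$.
\end{theorem}

Some accounts also impose $u_{l_i}=0$ at an unfilled cusp. This is known to be automatic, for
the following reason. The similarity structure makes $T_i$ a Riemann surface $\C/\Lambda$. If
$D$ is its developing map, then $D''/D'$ is entire and $\Lambda$-periodic, hence a constant
$\kappa$. The real part of $u_\gamma$ is the logarithm of the scaling along $\gamma$, and the
imaginary part is the total turning of the developed curve. An essential simple curve has
total turning zero in $\C/\Lambda$. So $u_\gamma$ is the increment of $\log D'$ along
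$\gamma$, which is $\kappa$ times the nonzero class of $\gamma$ in $\Lambda$. Thus
$u_{m_i}=0$ gives $\kappa=0$ and $u_{l_i}=0$.

\subsection{Rank of the Derivative}

Choose any basis $f_{k+1},\dots,f_{k+d}$ of the span of the $g_e$ from among the $g_e$, and
let $f=(f_1,\dots,f_{k+d})$.

\begin{prop}\label{inj}
For every $a\in H$, the map $f'(a):\C^n\to\C^{k+d}$ is injective.
\end{prop}

\begin{figure}[ht]
\centering
\begin{picture}(180,145)(-30,-10)
\put(0,0){\line(1,0){120}}
\put(0,0){\line(1,2){60}}
\put(120,0){\line(-1,2){60}}
\thicklines
\put(60,0){\vector(-1,2){30}}
\put(30,60){\vector(1,0){60}}
\put(90,60){\vector(-1,-2){30}}
\put(-14,-3){$z_j$}
\put(124,-3){$\frac1{1-z_j}$}
\put(45,127){$1-\frac1{z_j}$}
\put(33,22){$x$}
\put(80,22){$x'$}
\put(55,65){$x''$}
\end{picture}
\caption{The Three Labeled Arcs in a Triangle of $\partial\Nb$}\label{fig}
\end{figure}

\begin{proof}
Suppose $f'(a)v=0$. Then $g_e'(a)v=0$ for every edge $e$, by the choice of basis.

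In each triangle of $\partial\Nb$, join the midpoints of the sides by three arcs, as in
Figure~\ref{fig}. The arcs cut $\partial\Nb$ into cells: a \emph{central cell} in each
triangle, and a \emph{vertex cell} around each vertex. Direct the arc that cuts off a corner
$c$ so that $c$ is on its left, and label it with the derivative of $\log z_c$ at $a$ in the
direction $v$. An arc traversed backwards has the negative of this label.

The labels around every cell add up to zero. For a central cell this is because the three
logarithms have constant sum, and for a vertex cell it is the equation $g_e'(a)v=0$. So the
labels $x_1,\dots,x_s$ read counterclockwise around a cell are the successive sides of a
closed polygon in $\C$, possibly degenerate or self-intersecting. Define the \emph{area} of
the cell to be the signed area of this polygon,
\begin{equation}\label{area}
\frac12\sum_{\mu<\nu}\Imag(\overline{x}_\mu x_\nu).
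\end{equation}

\emph{The areas of the cells of $T_i$ add up to zero.} On the universal cover of $T_i$ there
is a function $\phi$ on the midpoints whose increment along each arc is its label, since the
labels add up to zero around cells. Extend $\phi$ linearly along arcs, and then over each
cell by coning to the average of its values at the vertices of the cell. The area of a cell
is the integral over it of the pullback by $\phi$ of the area form of $\C$.

A deck transformation $\gamma$ adds a constant $P(\gamma)$ to $\phi$, and
$P:H_1(T_i)\to\C$ is a homomorphism. Sliding $m_i$ and $l_i$ onto the arcs shows that
$P(m_i)=u_{m_i}'(a)v$ and $P(l_i)=u_{l_i}'(a)v$. Hence $P(p_im_i+q_il_i)=f_i'(a)v=0$, and the
image of $P$ is $\Z\tau$ for some $\tau\in\C$, possibly zero. So $\phi$ descends to a
piecewise smooth map $T_i\to\C/\Z\tau$. The target is a plane or a cylinder, so its area form
is exact, and the claim follows from Stokes' theorem.

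\emph{The areas of the vertex cells cancel in pairs.} From the two ends of an edge of $N$ one
sees the same dihedral angles in opposite cyclic orders. The two vertex cells therefore have
labels $x_1,\dots,x_s$ and $x_s,\dots,x_1$. Reversing the order changes the sign
of~\eqref{area}.

\emph{The central cells have nonnegative area.} A central cell of the $j$th tetrahedron has
counterclockwise labels $-x,-x',-x''$, where $x=v_j/a_j$, $x'=v_j/(1-a_j)$ and $x''=-x-x'$.
Its area is
\[
\frac12\Imag(\overline{x}x')=\frac{|v_j|^2\Imag a_j}{2\,|a_j(1-a_j)|^2}.
\]

Adding the areas of all the cells of $\partial\Nb$ now gives
\[
0=2\sum_{j=1}^n\frac{|v_j|^2\Imag a_j}{|a_j(1-a_j)|^2}.
\]
Every $\Imag a_j$ is positive, so $v=0$.
\end{proof}

Proposition~\ref{inj} gives $k+d\ge n$, and Lemma~\ref{count} gives $k+d\le n$. So $f$ has
exactly $n$ components and $f'(a)$ is invertible, which is part~(b) of Theorem~\ref{main}.
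Every $g_e$ is a linear combination of components of $f$, so it vanishes at any zero of $f$.
Theorem~\ref{thurston} then gives part~(a).

Moser selects $n-k$ consistency equations with linearly independent coefficient rows. Since
$1$, the $\log z_j$ and the $\log(1-z_j)$ are linearly independent functions, every such
selection is one of our bases.

\section{How to Detect a Solution}\label{sol}

Write $A=f'(a)$. Since $r\le|A^{-1}||b|$, inequality~\eqref{test} implies
\begin{equation}\label{small}
2Lr|A^{-1}|\le1 .
\end{equation}

\subsection{The Newton Map}

The next lemma is all that we need of Kantorovich's theorem. The proof uses the usual
simplified Newton map, and ends with a classical fixed point argument; see
Edelstein~\cite{Ed}.

\begin{lemma}\label{newton}
Suppose that $B\subset H$, that $|f'(z)-A|\le L|z-a|$ on $B$, and that~\eqref{small} holds.
Then $f$ has exactly one zero in $B$.
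\end{lemma}

\begin{proof}
If $r=0$, then $B=\{a\}$ and $f(a)=0$. Otherwise let $\Phi(z)=z-A^{-1}f(z)$. The point $a$
lies on $\partial B$, and $\Phi(a)=\tilde a$. For $z\in B$,
\[
|\Phi'(z)|=|A^{-1}(A-f'(z))|\le\frac{|z-a|}{2r}.
\]
Integrating along the segment from $a$ to $z$ gives
$|\Phi(z)-\tilde a|\le|z-a|^2/(4r)\le r$, so $\Phi(B)\subset B$. Also $|\Phi'|<1$ on $B$,
except possibly at the point opposite $a$, so $\Phi$ strictly decreases the distance between
any two distinct points of $B$. A point of $B$ that minimizes $|\Phi(z)-z|$ is therefore
fixed, and it is the only fixed point. The fixed points of $\Phi$ are the zeros of $f$.
\end{proof}

\subsection{Calculate $L$}

Suppose that $r<\Imag\tilde a_j$ for all $j$, that is, $B\subset H$. By~\eqref{form}, the
$(i,j)$ entry of $f'(z)$ is $t'_{ij}/z_j-t''_{ij}/(1-z_j)$, so that of $f'(z)-A$ is
\[
(a_j-z_j)\Bigl(\frac{t'_{ij}}{a_jz_j}+\frac{t''_{ij}}{(1-a_j)(1-z_j)}\Bigr).
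\]
For $z\in B$, the $j$th column of $f'(z)-A$ thus has length at most $L_0|z_j-a_j|$, where
\[
L_0=\max_j\Biggl(\sum_i\Bigl(\frac{|t'_{ij}|}{|a_j|(|\tilde a_j|-r)}
+\frac{|t''_{ij}|}{|1-a_j|(|1-\tilde a_j|-r)}\Bigr)^2\Biggr)^{1/2}.
\]
Summing squares over the columns gives $|f'(z)-A|\le L_0|z-a|$. To apply Lemma~\ref{newton}
it remains to check that $B\subset H$ and $L_0\le L$.

For $L=L_1$, the inclusion is one of the hypotheses. The inequality holds because
$|\tilde a_j|-r\ge|a_j|-2r>0$ and $|1-\tilde a_j|-r\ge|1-a_j|-2r>0$. (If $r>0$, then in fact
$L_0<L_1$, so $\Phi$ maps $B$ into its interior and the zero lies in the open ball, as
in~\cite{Moser}.)

For $L=L_2$, note that $|a_j|\ge y$ and $|1-a_j|\ge y$. Each column of $A$ has length at most
$K/y$, so $|A^{-1}|\ge y/K$, and~\eqref{small} gives $r\le y/4$. Hence
$\Imag\tilde a_j-r\ge y-2r\ge y/2$. So $B\subset H$, and every denominator in $L_0$ is at
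least $y^2/2$, which gives $L_0\le L_2$.

This proves part~(c) and finishes the proof of Theorem~\ref{main}.\hfill$\blacksquare$

\section{An Example}\label{ex}

For the figure eight knot complement, the equations recorded in~\cite{Moser} are
\begin{align*}
f_1&=\log z_1+\log(1-z_2),\\
f_2&=2\log z_1-\log z_2-\log(1-z_1)+2\log(1-z_2),
\end{align*}
so $K=\sqrt{10}$. Take $a=(\alpha,\alpha)$ with $\alpha=0.5+0.87\,\ii$. Then
$1-\alpha=\overline\alpha$, $y^2=0.7569$ and $|\alpha|^2=1.0069$. Both components of $b$
equal $\log1.0069$, so $|b|<0.01$. Bounding the operator norm by the length norm, we find
\[
A=\frac1{|\alpha|^2}
\begin{pmatrix}\overline\alpha&-\alpha\\ 1+\overline\alpha&-1-\alpha\end{pmatrix},
\qquad
|A^{-1}|^2\le\frac{|\alpha|^4(1+|\alpha|^2)}{y^2}<3 .
\]
Since $L_2=2\sqrt{10}/y^2<9$, the right side of~\eqref{test} exceeds $1/54$, and the test is
passed.

\begin{thebibliography}{99}

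\bibitem{BP} R.~Benedetti and C.~Petronio. \emph{Lectures on Hyperbolic Geometry}.
Springer-Verlag, 1992.

\bibitem{BFG} N.~Bergeron, E.~Falbel and A.~Guilloux. Tetrahedra of flags, volume and
homology of $\mathrm{SL}(3)$. \emph{Geom. Topol.}, 18:1911--1971, 2014.

\bibitem{BFGKR} N.~Bergeron, E.~Falbel, A.~Guilloux, P.-V.~Koseleff and F.~Rouillier. Local
rigidity for $\mathrm{PGL}(3,\C)$-representations of 3-manifold groups. \emph{Exp. Math.},
22:410--420, 2013. arXiv:1307.8343.

\bibitem{CLT} A.~Casella, F.~Luo and S.~Tillmann. Pseudo-developing maps for ideal
triangulations II: Positively oriented ideal triangulations of cone-manifolds.
\emph{Proc. Amer. Math. Soc.}, 145:3543--3560, 2017.

\bibitem{Choi} Y.-E.~Choi. Positively oriented ideal triangulations on hyperbolic
three-manifolds. \emph{Topology}, 43:1345--1371, 2004.

\bibitem{DV} T.~Dimofte and R.~van der Veen. A spectral perspective on Neumann--Zagier.
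arXiv:1403.5215.

\bibitem{Ed} M.~Edelstein. On fixed and periodic points under contractive mappings.
\emph{J. London Math. Soc.}, 37:74--79, 1962.

\bibitem{FG} D.~Futer and F.~Gu\'eritaud. From angled triangulations to hyperbolic
structures. \emph{Contemp. Math.}, 541:159--182, 2011. arXiv:1004.0440.

\bibitem{HIKMOT} N.~Hoffman, K.~Ichihara, M.~Kashiwagi, H.~Masai, S.~Oishi and A.~Takayasu.
Verified computations for hyperbolic 3-manifolds. \emph{Exp. Math.}, 25:66--78, 2016.
arXiv:1310.3410.

\bibitem{MP} D.~V.~Mathews and J.~S.~Purcell. A symplectic basis for 3-manifold
triangulations. arXiv:2208.06969.

\bibitem{Moser} H.~Moser. Proving a manifold to be hyperbolic once it has been approximated
to be so. \emph{Algebr. Geom. Topol.}, 9:103--133, 2009. arXiv:0809.1203.

\bibitem{Neu} W.~D.~Neumann. Combinatorics of triangulations and the Chern--Simons invariant
for hyperbolic 3-manifolds. In \emph{Topology '90}. de Gruyter, 1992.

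\bibitem{NZ} W.~D.~Neumann and D.~Zagier. Volumes of hyperbolic three-manifolds.
\emph{Topology}, 24:307--332, 1985.

\bibitem{Thur} W.~P.~Thurston. \emph{The Geometry and Topology of Three-Manifolds}. Princeton
University lecture notes, 1979.

\end{thebibliography}
\end{document}
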